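\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\numberwithin{table}{subsection}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spin}{\mathit{Spin}}

\begin{document}

\title[The Nilpotent Cone in Odd Characteristic]
{\bf The Nilpotent Cone for Classical Lie Superalgebras in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkins and Nakano studied the finiteness of the number of $G_{\0}$-orbits on the nilpotent cone $\N$ of a complex classical simple Lie superalgebra. We settle this question in every characteristic $p\neq 2$, both for the superalgebras on their list and for the thirteen exceptional contragredient classical superalgebras that exist only for $p=3$ or $5$. Eight of the thirteen have finitely many orbits. The other five have infinitely many, although they carry nondegenerate invariant forms. We also show that $\mf{sl}(n|n)$, $\mf{psl}(n|n)$ and $\mf{p}(n)$ must be removed from the finiteness theorem over $\mathbb C$. Finally, we show that in characteristic $3$ the Duflo--Serganova variety can have finitely many orbits while $\N$ has infinitely many, which is impossible in characteristic zero.
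\end{abstract}

\maketitle

\section{Introduction}

\subsection{} A reductive group has finitely many orbits on the nilpotent cone of its Lie algebra. Richardson \cite{Ric} proved this in good characteristic by comparison with the general linear group. It remains true in bad characteristic, where the last cases were settled by Holt and Spaltenstein \cite{HS}. For reductive Lie algebras, then, finiteness does not depend on the characteristic.

\subsection{} Let $\g=\g_{\0}\oplus\g_{\1}$ be a classical Lie superalgebra, so that $\g_{\0}=\Lie G_{\0}$ with $G_{\0}$ reductive. Jenkins and Nakano \cite{JN} considered the nilpotent cone
$$\N=Z\bigl(S^{\bullet}(\g_{\1}^{*})^{G_{\0}}_{+}\bigr)\subseteq\g_{\1}.$$
Their main theorem asserts that $\N$ has finitely many $G_{\0}$-orbits when $\g$ is a classical simple Lie superalgebra over $\mathbb C$. It builds on work of Kac \cite{Kac} and of Gruson and Leidwanger \cite{GL}, and it extends the finiteness theorem of Duflo and Serganova for the self-commuting variety $\X$ (see \cite{GHSS}).

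More recently, Entova-Aizenbud and Serganova \cite{ES} studied the larger cone $\N'$ of odd elements with nilpotent square. For any classical Lie superalgebra in characteristic zero, they proved that $\N'$ has finitely many orbits if and only if $\X$ does. They also pointed out that $\N'$ has infinitely many orbits for $\mf{sl}(n|n)$.

In positive characteristic there are more superalgebras to consider. The classification of contragredient Lie superalgebras by Bouarroudj, Grozman and Leites \cite{BGL} contains thirteen further classical ones in characteristics $3$ and $5$, most of them found by Elduque and Cunha \cite{CE,Eld}. Their Duflo--Serganova homology was computed in \cite{KLS}.

\subsection{} Our main result (Theorem~\ref{T:main}) decides finiteness for all of these superalgebras and for all those of \cite{JN}, in every characteristic $p\neq2$. The number of orbits on $\N$ is infinite precisely for
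\begin{equation}\label{E:exceptions}
\begin{array}{ll}
\mf{sl}(n|n),\ \mf{psl}(n|n)\ (n\geq2),\quad \mf p(n)\ (n\geq 3) & \text{for every $p$, including $p=0$},\\[2pt]
\g(2,3),\ \g(4,3),\ \g(8,3),\ \g(3,6),\ \g(3,3)' & \text{for } p=3,\\[2pt]
\mf{brj}(2;5) & \text{for } p=5.
\end{array}
\end{equation}
Here $\g(3,3)'$ is the simple subquotient of $\g(3,3)$. The first line corrects the statement in \cite{JN}. In those cases, and for $\g(3,3)'$, finiteness is restored by enlarging $G_{\0}$ by a torus. The remaining five exceptions are full contragredient superalgebras, and they have no counterpart in characteristic zero or among reductive Lie algebras.

For the superalgebras that exist over $\mathbb C$, finiteness in odd characteristic follows by a routine extension of the method of \cite{JN}. The main work is in the modular exceptional cases. Some of the modules involved have been studied for other reasons. Spinors were classified by Igusa \cite{Igu} up to dimension $12$, and by Gatti and Viniberghi \cite{GV} in dimension $13$ in characteristic zero. Modules with finitely many orbits on subspaces, or on totally singular $2$-spaces, are classified in \cite{GLMS,Riz}. Our proofs do not use these classifications or any machine computation.

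\subsection{} Section~\ref{S:prelim} lists the superalgebras and collects some general facts on orbits. Section~\ref{S:series} treats the superalgebras that exist in characteristic zero. In Section~\ref{S:finite} we prove a criterion that reduces finiteness to the self-commuting variety, and we establish finiteness in eight modular cases. Section~\ref{S:infinite} produces infinitely many orbits in the other five and completes the proof of the main theorem. Consequences for $\X$ appear in Section~\ref{S:X}. The appendix contains the weight computations used in Section~\ref{S:infinite}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}\label{SS:notation} Let $k$ be an algebraically closed field of characteristic $p\neq2$; we allow $p=0$. The identity $[x,[x,x]]=0$ for odd $x$ is part of the definition of a Lie superalgebra. A finite-dimensional Lie superalgebra $\g$ is \emph{classical} if $\g_{\0}=\Lie G_{\0}$ for a connected reductive group $G_{\0}$ acting on $\g$ by automorphisms, where the action extends the adjoint action and differentiates to the bracket. We abbreviate
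$$G=G_{\0},\qquad V=\g_{\1},\qquad x^2=\tfrac12[x,x]\quad(x\in V).$$
Since $[x^2,y]=[x,[x,y]]$, we have
\begin{equation}\label{E:square}
[x^2,x]=0\qquad\text{and}\qquad [x^2,V]\subseteq[\g_{\0},x].
\end{equation}
Set
$$\X=\{x\in V: x^2=0\},\qquad \N'=\{x\in V: x^2\text{ is a nilpotent element of }\Lie G\}.$$

A cocharacter $\tau$ of $G$ grades each $G$-module, $M=\bigoplus M(i)$, and defines a parabolic subgroup $P(\tau)$ with Lie algebra $\g_{\0}(\geq0)$. By the Hilbert--Mumford criterion, $\N$ is the union of the spaces $V(>0)$ over all $\tau$. Hence $\N\subseteq\N'$. An orbit $Gx$ is \emph{separable} if $T_x(Gx)=[\g_{\0},x]$.

We call $\g$ \emph{basic} if it has a nondegenerate even supersymmetric form invariant under $\g$ and $G$. The form is then symplectic on $V$, and
\begin{equation}\label{E:moment}
(a,[x,y])=([a,x],y)\qquad(a\in\g_{\0},\ x,y\in V).
\end{equation}
Suppose in addition that $\g_{\0}$ is the direct sum of a toral center and simple ideals. By \eqref{E:moment}, the component of $x^2$ in a simple ideal is determined up to a nonzero scalar by the action of that ideal on $V$. The central component vanishes exactly when $([a,x],x)=0$ for all central $a$. In this situation $\N'$ therefore depends only on the image of $\g_{\0}$ in $\mf{sp}(V)$.

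\subsection{The superalgebras}\label{SS:list} We consider the following Lie superalgebras.
\begin{itemize}
\item $\mf{gl}(m|n)$, $\mf{sl}(m|n)$, $\mf{psl}(n|n)$ and $\mf{osp}(m|2n)$. The degenerate cases $\mf{sl}(1|1)$ and $\mf{psl}(1|1)$, where $\N=\{0\}$, are omitted.
\item $\mf q(n)$ and $\mf{psq}(n)$.
\item $\widetilde{\mf p}(n)$, with $G=GL_n$, and the simple superalgebra $\mf p(n)$, $n\geq3$, with $G=SL_n$.
\item $D(2,1,\alpha)$ with $\alpha\neq0,-1$, and, for $p\neq3$, the simple superalgebras $G(3)$ and $F(4)$.
\item The thirteen superalgebras of Table~\ref{Tab:list}.
\item For $p=3$, the simple subquotient $\g(3,3)'$ of $\g(3,3)$. Here $G=\Spin_7$, and $V$ is the sum of two spin modules.
\end{itemize}

\begin{table}[ht]
\centering
\caption{The exceptional modular superalgebras}\label{Tab:list}
\begin{tabular}{lcllcl}
$\g$ & $p$ & $G$ & $V$ & $\dim V$ & orbits on $\N$\\ \hline
$\g(1,6)$ & 3 & $Sp_6$ & $L(\omega_3)$ & 14 & finite\\
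$\g(2,6)$ & 3 & $\widetilde{GL}_6$ & $\Lambda^3k^6\otimes\det^{-1/2}$ & 20 & finite\\
$\g(4,6)$ & 3 & $\Spin_{12}$ & half-spin & 32 & finite\\
$\g(8,6)$ & 3 & $E_7$ & $L(\omega_7)$ & 56 & finite\\
$\mf{el}(5;5)$ & 5 & $\Spin_{11}$ & spin & 32 & finite\\
$\g(6,6)$ & 3 & $\Spin_{13}$ & spin & 64 & finite\\
$\mf{el}(5;3)$ & 3 & $\Spin_9\times SL_2$ & $\text{spin}\boxtimes k^2$ & 32 & finite\\
$\g(3,3)$ & 3 & $\Spin_7\times\mathbb G_m^2$ & $\text{spin}_+\oplus\text{spin}_-$ & 16 & finite\\ \hline
$\g(2,3)$ & 3 & $GL_3\times SL_2$ & $\mf{psl}_3\boxtimes k^2$ & 14 & infinite\\
$\g(4,3)$ & 3 & $Sp_6\times SL_2$ & $L(\omega_2)\boxtimes k^2$ & 26 & infinite\\
$\g(8,3)$ & 3 & $F_4\times SL_2$ & $L(\omega_4)\boxtimes k^2$ & 50 & infinite\\
$\g(3,6)$ & 3 & $Sp_8$ & $L(\omega_3)$ & 40 & infinite\\
$\mf{brj}(2;5)$ & 5 & $Sp_4$ & $L(\omega_1+\omega_2)$ & 12 & infinite\\ \hline
\end{tabular}
\end{table}

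In the table, $L(\omega)$ is the irreducible module of highest weight $\omega$ in Bourbaki's numbering, and $\widetilde{GL}_6$ is the double cover on which $\det^{1/2}$ is defined. For $\g(3,3)$, one factor $\mathbb G_m$ acts on $\text{spin}_\pm$ with weight $\pm1$ and the other acts trivially. These descriptions of the even and odd parts come from \cite{BGL,CE,Eld} and are collected in \cite[Section 2]{KLS}. All thirteen superalgebras are basic (cf.\ \cite{BKLS}). The last column records what we will prove.

The only other exceptional superalgebra with nonzero odd part listed in \cite{BGL} for odd $p$ is $\mf{brj}(2;3)$. It is not classical: its even part is simple of dimension $10$ and its odd part is irreducible of dimension $8$, whereas $Sp_4$ has no such module for $p=3$.

\subsection{Generalities on orbits} We will use three standard facts.

\begin{lemma}\label{L:general}
Let $H$ be a linear algebraic group and $M$ a finite-dimensional $H$-module.
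\begin{itemize}
\item[(a)] Every homogeneous invariant of positive degree vanishes on any $H$-stable cone that has finitely many orbits.
\item[(b)] Let $Z\subseteq M$ be locally closed and $H$-stable. If $T_zZ\subseteq(\Lie H)z$ for all $z\in Z$, then $Z$ has finitely many $H$-orbits.
\item[(c)] If $H$ is reductive and $S\subseteq H$ is a torus, then each $H$-orbit meets $M^S$ in finitely many $C_H(S)$-orbits.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The invariant takes finitely many values on each line of the cone.

(b) We have $\dim Hz\geq\dim(\Lie H)z\geq\dim_zZ$. So every $H^\circ$-orbit is dense in an irreducible component of $Z$.

(c) Let $x\in M^S$. Choose maximal tori $T'$ of the stabilizer $H_x$ and $T$ of $H$ with $S\subseteq T'\subseteq T$. If $g^{-1}x\in M^S$, then $gSg^{-1}\subseteq H_x$. After multiplying $g$ on the left by an element of $H_x$, we have $gSg^{-1}\subseteq T'$. Then $T$ and $g^{-1}Tg$ are maximal tori of $C_H(S)$, so $g^{-1}\in C_H(S)N_H(T)$. The claim follows because $N_H(T)/T$ is finite.
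\end{proof}

By (a), if $\N'$ has finitely many orbits then $\N=\N'$.

\section{$G_{\0}$-orbits on $\N$: the superalgebras of characteristic zero type}\label{S:series}

\subsection{} The first theorem uses Richardson's method, as adapted to superalgebras in \cite{JN}.

\begin{theorem}\label{T:series}
Let $\g$ be $\mf{gl}(m|n)$, $\mf{sl}(m|n)$ with $m\neq n$, $\mf{osp}(m|2n)$, $\mf q(n)$, $\widetilde{\mf p}(n)$, $D(2,1,\alpha)$, $G(3)$ or $F(4)$. Then $\N'$ has finitely many $G$-orbits. For $\mf{psq}(n)$, the cone $\N$ has finitely many $G$-orbits.
\end{theorem}

\begin{proof}
For $\g'=\mf{gl}(m|n)$, the elements of $\N'$ are the odd nilpotent operators. Each has a Jordan basis of homogeneous vectors, so there are finitely many orbits. They are separable, since each stabilizer is the unit group of a centralizer algebra. If $m\neq n$, then $GL_m\times GL_n$ is generated by the scalars and $\{(A,B):\det A=\det B\}$, so $\mf{sl}(m|n)$ has the same orbits.

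Suppose next that $\g\subseteq\g'$, compatibly with a homomorphism $G\to GL_m\times GL_n$, and that $\g'=\g\oplus M$ with $M$ graded and $[\g,M]\subseteq M$. Let $\mathcal O$ be an orbit in $\g'_{\1}$. For $x\in\mathcal O\cap V$,
$$T_x(\mathcal O\cap V)\subseteq[\g'_{\0},x]\cap V=[\g_{\0},x].$$
By Lemma~\ref{L:general}(b), $\mathcal O\cap V$ has finitely many $G$-orbits. Hence so does $\N'$.

Each of $\mf{osp}(m|2n)$, $\mf q(n)$ and $\widetilde{\mf p}(n)$ is the fixed subalgebra of an involution of a general linear superalgebra, and we take $M$ to be the $(-1)$-eigenspace. For $G(3)$ and $F(4)$ we use the adjoint representation. The coroot $h$ of the factor $\mf{sl}_2$ has $\operatorname{str}(\operatorname{ad}h)^2$ equal to $8-14=-6$ and $8-16=-8$, respectively. The Killing form is thus nonzero, and hence nondegenerate. We take $M=(\operatorname{ad}\g)^\perp$ for the supertrace form on $\mf{gl}(\g)$.

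For $D(2,1,\alpha)$, the cone $\N'$ and its orbits are those of $\mf{osp}(4|2)$, by Section~\ref{SS:notation}. For $\mf{psq}(n)$, the group $PGL_n$ acts on $V=\mf{sl}_n$ by conjugation, and $\N$ consists of nilpotent matrices.
\end{proof}

\subsection{} The remaining members of these families have infinitely many orbits. We include $\g(3,3)'$ here because it fails for the same reason.

\begin{theorem}\label{T:torus}
Let $\g$ be $\mf{sl}(n|n)$ or $\mf{psl}(n|n)$ with $n\geq2$, $\mf p(n)$ with $n\geq3$, or $\g(3,3)'$. Then $\X\cap\N$ has infinitely many $G$-orbits.
\end{theorem}

\begin{proof}
In each case we give a family $x_t\in\X$, $t\in k^\times$.

For $\mf{sl}(n|n)$ and $\mf{psl}(n|n)$, a pair $(A,B)$ with $\det A=\det B$ sends $(X^+,X^-)$ to $(AX^+B^{-1},BX^-A^{-1})$. Put $P=\diag(I_{n-1},0)$ and $x_t=(P,\,t(I-P))$. The cocharacter $A=\diag(sI_{n-1},s^{1-n})$, $B=I$ scales the two components by $s$ and $s^{n-1}$, so $x_t\in\N$. If $(A,B)x_t=x_u$, then in block form
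$$A_{11}=B_{11},\qquad A_{21}=0,\qquad B_{12}=0,\qquad tB_{22}=uA_{22}.$$
The determinant condition gives $A_{22}=B_{22}$, so $t=u$.

For $\mf p(n)$, the space $V$ consists of pairs $(b,c)$ with $b$ symmetric and $c$ skew-symmetric, and $A(b,c)=(AbA^{T},A^{-T}cA^{-1})$. Put $x_t=(\diag(I_{n-2},0),\,t\diag(0,J))$, where $J$ is a nonzero skew-symmetric $2\times2$ matrix. The cocharacter $\diag(s^2I_{n-2},s^{2-n}I_2)$ scales the components by $s^4$ and $s^{2n-4}$, so $x_t\in\N$. If $Ax_t=x_u$, then $A_{11}A_{11}^T=I$, $A_{21}=0$ and $t=u\det A_{22}$. Since $\det A=1$, we get $t=\pm u$.

For $\g(3,3)'$, take $x_t=(v,tv)$ with $v$ a highest weight vector of the spin module. These elements lie in $\N$ and are pairwise nonconjugate. They lie in $\X$ because twice the weight of $v$ is not a root.
\end{proof}

In particular, the complements $M$ required by the proof in \cite{JN} do not exist for $\mf{sl}(n|n)$, $\mf{psl}(n|n)$ or $\mf p(n)$.

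\section{$G_{\0}$-orbits on $\N$: the finite modular cases}\label{S:finite}

\subsection{} Four of the modular superalgebras reduce to $\mf{osp}(4|2)$ by the familiar normal form for Freudenthal triple systems. From now on $T$ is a maximal torus of $G$, $\mf t=\Lie T$, and $x_\gamma$ spans the $\gamma$-weight space of $V$ whenever that space is a line.

\begin{theorem}\label{T:cube}
For $\g(1,6)$, $\g(2,6)$, $\g(4,6)$ and $\g(8,6)$, the cone $\N'$ has finitely many $G$-orbits.
\end{theorem}

\begin{proof}
Let $\omega$ be the highest weight of $V$. The stabilizer of $kx_\omega$ is a parabolic subgroup $LU$ with $U$ abelian, of dimension $d=6,9,15,27$ respectively. Write $\g_{\0}=\mf u^-\oplus\mf l\oplus\mf u$. The center of $L$ decomposes $V=V^0\oplus V^1\oplus V^2\oplus V^3$, with dimensions $1,d,d,1$, where $V^0=kx_\omega$ and $V^3=kx_{-\omega}$. The maps
$$\mf u^-\otimes V^0\to V^1,\qquad \mf u\otimes V^3\to V^2$$
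are isomorphisms of $L$-modules, because $\langle\omega,\beta^\vee\rangle\in\{1,2\}$ for every root $\beta$ of $\mf u$.

There are mutually orthogonal long roots $\beta_1,\beta_2,\beta_3$ of $\mf u$ with sum $2\omega$. By \cite{RRS}, every $L$-orbit on $\mf u^-$ meets the sum of the root spaces for $-\beta_1,-\beta_2,-\beta_3$. (For $Sp_6$ this is the diagonalization of quadratic forms.)

Let $0\neq x\in V$. Since $V$ is irreducible, we may assume that the $V^3$-component of $x$ is nonzero. We use $U$ to remove the $V^2$-component, and then $L$ to move the $V^1$-component into the span of the $x_{\omega-\beta_i}$. Now $x$ lies in the span $C$ of the weight vectors of weights $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$. As a module for the group $H=SL_2^3$ attached to the $\beta_i$, the space $C$ is $k^2\boxtimes k^2\boxtimes k^2$, the odd part of $\mf{osp}(4|2)$.

View $x$ as a pair of vectors in the quadratic space $k^2\boxtimes k^2$. If its Gram matrix is nonsingular, then by Witt's theorem $x$ is $H$-conjugate to $ax_\omega+bx_{-\omega}$ with $ab\neq0$. The square of this element is $ab[x_\omega,x_{-\omega}]$, a nonzero element of $\mf t$ by \eqref{E:moment}. So $x\notin\N'$. If the Gram matrix is singular, then $x$ is a nilpotent element of $\mf{osp}(4|2)$. Such elements form finitely many $H$-orbits by Theorem~\ref{T:series}.
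\end{proof}

\subsection{Reduction to the self-commuting variety} In the next proof, $x_0$ is what Entova-Aizenbud and Serganova \cite{ES} call an attractor of $x$. They show in characteristic zero that only finitely many orbits share a given attractor, using a classification of distinguished odd elements. We use a tangent space argument instead, which also works in positive characteristic. A superscript $e$ denotes a centralizer.

\begin{theorem}\label{T:reduction}
Let $\g$ be a classical Lie superalgebra for which $\X$ is a finite union of separable orbits. Let $e\in\g_{\0}$, and suppose that there is a cocharacter $\tau$ such that
\begin{itemize}
\item[(a)] $e\in\g_{\0}(2)$, $G^e\subseteq P(\tau)$ and $\Lie G^e=\g_{\0}^e$;
\item[(b)] $V^e\subseteq V(\geq0)$ and $V(>0)\subseteq[e,V]$.
\end{itemize}
Then $\{x\in V:x^2=e\}$ has finitely many $G^e$-orbits.
\end{theorem}

\begin{proof}
Let $x^2=e$. Then $x\in V^e\subseteq V(\geq0)$ by \eqref{E:square}. The degree zero component $x_0$ satisfies $x_0^2=0$, since $e$ has degree $2$. It therefore suffices to treat
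$$Z=\{x\in V: x^2=e,\ x_0\in\mathcal O\}$$
for a single orbit $\mathcal O\subseteq\X$. This set is locally closed, and it is $G^e$-stable because $G^e\subseteq P(\tau)$.

Let $v\in T_xZ$. Then $v\in V(\geq0)$, $[x,v]=0$ and $v_0\in T_{x_0}\mathcal O=[\g_{\0},x_0]$. Taking degree zero components, we can write $v_0=[a,x_0]$ with $a\in\g_{\0}(0)$. By (b) and \eqref{E:square},
$$v-[a,x]\in V(>0)\subseteq[e,V]\subseteq[\g_{\0},x].$$
So $v=[b,x]$ for some $b\in\g_{\0}$. Moreover $[b,e]=[[b,x],x]=[v,x]=0$, so $b\in\Lie G^e$. Now apply Lemma~\ref{L:general}(b) to $G^e$.
\end{proof}

In characteristic zero, (a) and (b) hold for every nilpotent $e$ by $\mf{sl}_2$-theory. In small characteristic (b) can fail, so we will need to control which $e$ are squares.

\subsection{The spin modules}

\begin{theorem}\label{T:spin}
For $\mf{el}(5;5)$ and $\g(6,6)$, the cone $\N'$ has finitely many $G$-orbits.
\end{theorem}

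The proof verifies the hypotheses of Theorem~\ref{T:reduction} in several steps. Here $G=\Spin_{2n+1}$ with $(n,p)=(5,5)$ or $(6,3)$. The weights of $V$ are $\frac12(\pm1,\dots,\pm1)$, each with multiplicity one.

\subsubsection{}\label{SSS:cartan} Let $\alpha=\frac12(1,\dots,1)$ and, for $n=6$, let $\beta=\frac12(1,1,1,-1,-1,-1)$. Put $\Gamma=\{\alpha\}$ if $n=5$ and $\Gamma=\{\alpha,\beta\}$ if $n=6$. Identify $\mf t$ with $k^n$. By \eqref{E:moment}, $h_\gamma=[x_\gamma,x_{-\gamma}]$ is a nonzero multiple of $\gamma\in k^n$. Set
$$\mf a=\bigoplus_{\gamma\in\Gamma}(kx_\gamma\oplus kx_{-\gamma}),\qquad \mf s=\bigoplus_{\gamma\in\Gamma}kh_\gamma .$$
Thus $\mf s$ consists of the vectors $(a,a,a,a,a)$, respectively $(a,a,a,b,b,b)$. Since $2\alpha$, $2\beta$ and $\alpha\pm\beta$ are not roots,
\begin{equation}\label{E:a}
\Bigl(\sum_{\gamma\in\Gamma}(c_\gamma x_\gamma+c_{-\gamma}x_{-\gamma})\Bigr)^2=\sum_{\gamma\in\Gamma}c_\gamma c_{-\gamma}h_\gamma .
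\end{equation}
A sum of $p$ signs vanishes in $k$ only when all the signs agree. Hence a generic $s\in\mf s$ acts as zero on $\mf a$ and invertibly on all other weight spaces of $V$.

\subsubsection{} We show that $\X\subseteq G\mf a$. Write $V=\bigoplus_{i=0}^n\Lambda^i$, where $\Lambda^i$ is spanned by the weight vectors with $i$ minus signs. The form pairs $\Lambda^i$ with $\Lambda^{n-i}$. Let $\mf n_1$ and $\mf n_2$ be the sums of the root spaces for the roots $-\epsilon_i$ and $-\epsilon_i-\epsilon_j$, respectively. Then $[\mf n_r,x_\alpha]=\Lambda^r$ for $r=1,2$.

Let $0\neq x\in\X$ have components $x^{(i)}\in\Lambda^i$. By irreducibility we may assume that $x^{(0)}\neq0$. Using the root subgroups for $\mf n_1$ and then those for $\mf n_2$, we arrange that $x^{(1)}=x^{(2)}=0$. Since $n\leq 6$, for $a\in\mf n_r$ equation \eqref{E:moment} gives
$$0=([a,x],x)=\sum_{i+j=n-r}([a,x^{(i)}],x^{(j)})=2([a,x^{(0)}],x^{(n-r)}).$$
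Hence $x^{(n-1)}=x^{(n-2)}=0$. If $n=5$, then $x\in\mf a$.

If $n=6$, then $x\in\Lambda^0\oplus\Lambda^3\oplus\Lambda^6$, and we may suppose that $w=x^{(3)}\neq0$. We repeat the argument with $SL_6$, which acts trivially on $\Lambda^0\oplus\Lambda^6$ and irreducibly on $\Lambda^3$. Write $\Lambda^3=\bigoplus_{j=0}^3M^j$ according to the number of minus signs in the first three places, so that $M^0=kx_\beta$ and $M^3=kx_{-\beta}$. Let $\mf m$ be the sum of the root spaces for $\epsilon_j-\epsilon_i$ with $i\leq3<j$. Then $[\mf m,x_\beta]=M^1$, and we can arrange that $w^{(0)}\neq0$ and $w^{(1)}=0$. For $a\in\mf m$ we get $0=([a,x],x)=2([a,w^{(0)}],w^{(2)})$. Thus $w^{(2)}=0$ and $x\in\mf a$.

\subsubsection{} By \eqref{E:a}, an element $z\in\X\cap\mf a$ involves at most one of $x_\gamma,x_{-\gamma}$ for each $\gamma\in\Gamma$. Its weights are linearly independent. So $\X\cap\mf a$ has finitely many $T$-orbits, and $\X$ has finitely many $G$-orbits.

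We check that the nonzero orbits are separable. If $z$ is a weight vector, it is conjugate to $x_\alpha$. This orbit has dimension $1+n+\binom n2$, which is the dimension of $[\g_{\0},x_\alpha]=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$.

Otherwise $n=6$ and $z$ has two terms. Choose $z'\in\mf a$ such that $s=[z,z']$ is generic in $\mf s$, and let $K=\{v\in V:[z,v]=0\}$. Since $[s,z]=0$, we have $K=(K\cap\mf a)\oplus[s,K]$. The first summand is spanned by the two terms of $z$. It equals $[\mf t,z]$, because $\alpha$ and $\beta$ are independent in $k^6$. For $v\in K$ we have $[s,v]=[z,[z',v]]\in[\g_{\0},z]$. Therefore $T_z(Gz)\subseteq K\subseteq[\g_{\0},z]$, as required.

\subsubsection{}\label{SSS:jordan} Next we bound the Jordan type of a nilpotent square on the natural module $E=k^{2n+1}$. For generic $x\in\mf a$, Section~\ref{SSS:cartan} and \eqref{E:square} give
$$V=\mf a+[x^2,V]=\mf a+[\g_{\0},x].$$
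So $G\mf a$ is dense in $V$, and every square lies in $\overline{G\mf s}$.

Let $Y$ be the closed set of pairs $(s,q)$, with $s\in\g_{\0}$ and $q$ a monic polynomial of degree $2|\Gamma|$, such that
$$\det(t-s|_E)=t\,q(t)^p\qquad\text{and}\qquad\operatorname{rank}q(s|_E)\leq1 .$$
On $Y$, the $p$-th powers of the coefficients of $q$ are polynomial functions of $s$. Hence the projection $Y\to\g_{\0}$ is finite, and its image is closed. The image is $G$-stable, and it contains $\mf s$: take $q=t^2-a^2$, respectively $q=(t^2-a^2)(t^2-b^2)$. So it contains every square.

If $e=x^2$ is nilpotent, then $q=t^{2|\Gamma|}$, and so $\operatorname{rank}(e|_E)^4\leq1$. Thus \emph{all Jordan blocks of $e$ on $E$ have size at most $5$, and at most one has size $5$}.

\subsubsection{} Fix such an $e$. Let $J_m$ be the graded Jordan block with degrees $1-m,3-m,\dots,m-1$, on which $e$ acts with degree $2$. We use the following facts about orthogonal groups for $p\neq2$ \cite[Sections 1--3 and 5]{Jan}. There are finitely many nilpotent orbits. The space $E$ is an orthogonal sum of $e$-stable pieces, each of which is either a hyperbolic pair $J_m\oplus J_m^*$ or a single block of odd size, and the single blocks can be taken to have distinct sizes. The resulting grading comes from a cocharacter $\tau$ of $G$ satisfying Theorem~\ref{T:reduction}(a).

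On restriction to the product of the spin groups of the pieces, $V$ becomes a direct sum of tensor products of their spin or half-spin modules. For a hyperbolic pair, these modules are sums of exterior powers of $J_m$. The isomorphisms $\Spin_3\cong SL_2$ and $\Spin_5\cong Sp_4$ handle the single blocks and also give $\Lambda^2J_4=J_5\oplus J_1$. By Section~\ref{SSS:jordan}, the only factors other than $J_1$ are as follows.
$$
\begin{array}{l|ccccc}
\text{piece of }E & J_3 & J_2\oplus J_2^* & J_5 & J_3\oplus J_3^* & J_4\oplus J_4^*\\ \hline
\text{dimension} & 3&4&5&6&8\\
\text{factor} & J_2&J_2&J_4&J_3&J_4\text{ or }J_5
\end{array}
$$
The pieces of dimensions $3$ and $5$ occur at most once each. Four nontrivial factors would require $\dim E\geq3+4+4+4$. Three nontrivial factors, two of them different from $J_2$, would require $\dim E\geq3+5+6$. Since $\dim E\leq13$, each summand has the form $J_a\otimes J_b$ or $J_2\otimes J_2\otimes J_b$. As $J_2\otimes J_2=J_3\oplus J_1$, it follows that $V$ is a direct sum of graded modules $J_a\otimes J_b$.

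Identify $J_a\otimes J_b$, for $a\leq b$, with $k[y,z]/(y^a,z^b)$, where $e$ acts as $y+z$ and $1$ has degree $2-a-b$. The cokernel of $e$ is $k[y]/(y^a)$, whose top degree is $a-b\leq0$. Therefore $V(>0)\subseteq[e,V]$. Taking orthogonal complements gives $V^e\subseteq V(\geq0)$.

Thus Theorem~\ref{T:reduction} applies to every nilpotent square $e$. These lie in finitely many $G$-orbits, and Theorem~\ref{T:spin} follows. \qed

\subsection{} Two further cases are obtained from $\g(6,6)$ by taking fixed points of tori.

\begin{corollary}\label{C:levi}
For $\mf{el}(5;3)$ and $\g(3,3)$, the cone $\N'$ has finitely many $G$-orbits.
\end{corollary}

\begin{proof}
Let $\g=\g(6,6)$ and let $S\subseteq T$ be a subtorus. Then $\g^S$ is basic, with group $C_G(S)$. Its cone $\N'\cap V^S$ has finitely many orbits by Theorem~\ref{T:spin} and Lemma~\ref{L:general}(c).

First let $S$ be the image of the cocharacter $(1,1,0,0,0,0)$. Then $\g^S_{\0}=\mf{gl}_2\oplus\mf{so}_9$. The weights of $V^S$ are those whose first two signs differ. So $C_G(S)$ acts as $SL_2\times\Spin_9$ on $k^2\boxtimes\text{spin}$.

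Next let $S$ be generated by the cocharacters $(a,b,c,0,0,0)$ with $a+b+c=0$. Then $\g^S_{\0}=k^3\oplus\mf{so}_7$. The weights of $V^S$ are those whose first three signs agree. So $C_G(S)$ acts as $\mathbb G_m\times\Spin_7$ on $\text{spin}_+\oplus\text{spin}_-$.

In both cases the invariant symplectic form on $V^S$ is unique up to a scalar. The images of the group and of its Lie algebra are those of $\mf{el}(5;3)$ and $\g(3,3)$, respectively. The result follows from Section~\ref{SS:notation}.
\end{proof}

\section{$G_{\0}$-orbits on $\N$: the infinite modular cases}\label{S:infinite}

\subsection{} In this section central tori act trivially on $V$, so we replace $G$ by its derived group. Let $B=TU$ be a Borel subgroup. Grade $V$ and $\g_{\0}$ by the cocharacter $\lambda$ that gives each simple root degree $2$. We identify characters and cocharacters over $\mathbb R$ by a Weyl-invariant inner product. The first half of the following proof is a special case of Kempf's theory of optimal cocharacters \cite{Kem}.

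\begin{lemma}\label{L:obstruction}
Suppose that $V(1)$ has a basis $x_{\gamma_1},\dots,x_{\gamma_r}$, where the $\gamma_i$ form a basis of $X^*(T)\otimes\mathbb R$ and $\lambda=\sum c_i\gamma_i$ with all $c_i>0$. Put $x_1=\sum x_{\gamma_i}$. If $\N$ has finitely many $G$-orbits, then $U$ acts transitively on $A=x_1+V(>1)$.
\end{lemma}

\begin{proof}
Note that $A\subseteq\N$. Suppose that $gx=x'$ with $x,x'\in A$, and write $g=u\dot wb$ by the Bruhat decomposition. The vector $bx$ has a nonzero component of each weight $\gamma_i$, and $\dot wbx=u^{-1}x'\in V(\geq1)$. Hence $(w\gamma_i,\lambda)\geq1=(\gamma_i,\lambda)$ for all $i$. Summing with the coefficients $c_i$ gives $(w\lambda,\lambda)\geq(\lambda,\lambda)$. So $w\lambda=\lambda$, and $w=1$ because $\lambda$ is regular.

Thus $g\in B$, and its $T$-component lies in the finite group $\bigcap\ker\gamma_i$. It follows that $A$ is a finite union of $U$-orbits. Orbits of a unipotent group on an affine variety are closed, and $A$ is irreducible. So $A$ is a single orbit.
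\end{proof}

\subsection{}

\begin{theorem}\label{T:infinite}
For $\g(2,3)$, $\g(3,6)$, $\mf{brj}(2;5)$, $\g(4,3)$ and $\g(8,3)$, the cone $\N$ has infinitely many $G$-orbits.
\end{theorem}

\begin{proof}
Consider the first three cases, and set $m=2,8,4$ respectively. The hypotheses on $V(1)$ in Lemma~\ref{L:obstruction} are checked in the appendix. Let $U_{>m}$ be generated by the root subgroups of degree greater than $m$. Then $\overline U=U/U_{>m}$ acts on the affine space $\overline A=A/V(>m+1)$. By Table~\ref{Tab:degrees},
$$\dim\overline U=\dim\overline A=3,\ 12,\ 3\quad\text{respectively}.$$
To show that the action is not transitive, it suffices to find a nonconstant curve in $\overline U$ that fixes the image of $x_1$.

For $0\neq a\in\g_{\0}(j)$ with $0<j\leq m$, let $a_\beta$ be its root coordinates, and let $u_a(t)=\prod_\beta u_\beta(ta_\beta)$ be the corresponding product of root elements in some fixed order. This curve is nonconstant in $\overline U$, and
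\begin{equation}\label{E:curve}
u_a(t)x_1\in x_1+t[a,x_1]+V(\geq2j+1).
\end{equation}

\emph{The case $\g(2,3)$.} Let $v_\pm$ be the standard basis of $k^2$, and let $e\in\mf{sl}_2$ satisfy $ev_-=v_+$ and $ev_+=0$. Put $y=E_{12}+E_{23}$ and $h=E_{11}-E_{33}$. We may take $x_1=y\otimes v_-+h\otimes v_+$. For $a=(y,e)\in\g_{\0}(2)$ we have
$$[a,x_1]=[y,h]\otimes v_++y\otimes v_+=0 .$$
By \eqref{E:curve}, $u_a(t)$ fixes the image of $x_1$.

\emph{The case $\g(3,6)$.} Here $\dim\g_{\0}(6)=3$ and $\dim V(7)=2$. So $[a,x_1]=0$ for some nonzero $a\in\g_{\0}(6)$, and \eqref{E:curve} applies again.

\emph{The case $\mf{brj}(2;5)$.} Here $\dim\g_{\0}(2)=2$ and $\dim V(3)=1$. So $[a,x_1]=0$ for some nonzero $a\in\g_{\0}(2)$. Since $p=5$, the matrix exponential $u(t)=\sum_{i\leq3}t^ia^i/i!$ is a one-parameter subgroup of $U\subset Sp_4$, nonconstant in $\overline U$. It acts on $V$ as $\sum t^iD_i$, where $D_i$ has degree $2i$ and $D_1=\operatorname{ad}a$. The identity $u(s)u(t)=u(s+t)$ gives $2D_2=D_1^2$. Hence $u(t)x_1\in x_1+V(\geq7)$, as required.

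By Lemma~\ref{L:obstruction}, these three superalgebras have infinitely many orbits on $\N$.

\emph{The cases $\g(4,3)$ and $\g(8,3)$.} Here $G=H\times SL_2$ and $V=M\boxtimes k^2$, with $H=Sp_6$ or $F_4$. The weights of $M$ are zero and the short roots, all with multiplicity one. Let $L\subset H$ be the Levi subgroup of type $A_2$ on the two short simple roots, and let $S$ be its connected center. Then $M^S$ has dimension $7$, and its weights are zero and the roots of $L$. The irreducible $L$-module with the same highest weight is $\mf{psl}_3$, also of dimension $7$. Hence $M^S\cong\mf{psl}_3$.

So $C_G(S)$ acts on $V^S$ with the same orbits as in the case $\g(2,3)$. The nilpotent cone for this action lies in $\N$ by the Hilbert--Mumford criterion. By Lemma~\ref{L:general}(c), it meets infinitely many $G$-orbits.
\end{proof}

\subsection{} We now assemble the main theorem.

\begin{theorem}\label{T:main}
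Let $k$ be algebraically closed of characteristic $p\neq2$, and let $\g$ be one of the Lie superalgebras of Section~\ref{SS:list}. The following are equivalent.
\begin{itemize}
\item[(a)] $\N$ has finitely many $G_{\0}$-orbits.
\item[(b)] Every fiber of $\g_{\1}\to\g_{\1}/\!\!/G_{\0}$ has finitely many $G_{\0}$-orbits.
\item[(c)] $\g$ does not appear in \eqref{E:exceptions}.
\end{itemize}
\end{theorem}

\begin{proof}
Theorems~\ref{T:series}, \ref{T:cube}, \ref{T:spin} and Corollary~\ref{C:levi} show that (c) implies (a). Theorems~\ref{T:torus} and \ref{T:infinite} give the converse. Clearly (b) implies (a).

That (a) implies (b) is the associated cone argument of Borho and Kraft \cite{BK}. Let $Y$ be an irreducible closed $G$-stable subset of a fiber other than $\N$, and let $d$ be the largest dimension of an orbit in $Y$. Choose a homogeneous invariant $f$ of positive degree that is nonzero on $Y$. The cone $Z=\overline{k^\times Y}$ has dimension $\dim Y+1$, and its orbits have dimension at most $d$. On $Z$, each homogeneous invariant $f'$ satisfies $(f')^{\deg f}=cf^{\deg f'}$ for some constant $c$. So $Z\cap\{f=0\}$, which has dimension $\dim Y$, lies in $\N$. By (a), $\dim Y\leq d$. Thus $Y$ has a dense orbit, and (b) follows by induction on $\dim Y$.
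\end{proof}

\section{Consequences for the Duflo--Serganova Variety}\label{S:X}

\subsection{} In the finite cases, our proofs also describe $\N$ in terms of the bracket.

\begin{corollary}
Let $\g$ be as in Section~\ref{SS:list}. Suppose that $\g$ is not $\mf{psq}(n)$ and does not appear in \eqref{E:exceptions}. Then
\begin{itemize}
\item[(a)] $\N=\{x\in\g_{\1}:[x,x]\text{ is nilpotent}\}$;
\item[(b)] $\X$ is contained in $\N$ and has finitely many $G_{\0}$-orbits.
\end{itemize}
\end{corollary}

\begin{proof}
In all these cases we proved that $\N'$ has finitely many orbits. Hence $\N=\N'$ by Lemma~\ref{L:general}(a), and $\X\subseteq\N'$ by definition.
\end{proof}

The exclusion of $\mf{psq}(n)$ is needed: for $n=2r$, the element $\diag(I_r,-I_r)$ lies in $\X$ but not in $\N$.

\subsection{} In characteristic zero, finiteness for $\X$ implies finiteness for $\N$ \cite{ES}. This implication fails in characteristic $3$.

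\begin{theorem}
For $\g(2,3)$, the variety $\X$ has finitely many $G_{\0}$-orbits, while $\N$ has infinitely many.
\end{theorem}

\begin{proof}
The second assertion is part of Theorem~\ref{T:infinite}. Let $x=y\otimes v_++z\otimes v_-\in\X$, and lift $y,z$ to $\mf{sl}_3$. Applying \eqref{E:moment} with $a\in\mf{gl}_3$ and with $a\in\mf{sl}_2$ gives $[y,z]=0$ and $\operatorname{tr}y^2=\operatorname{tr}z^2=0$. So we may take $y$ and $z$ upper triangular. Modulo scalars, the diagonal of each is $\diag(c,0,-c)$ with $2c^2=0$. Thus we may take both strictly upper triangular.

If $y,z$ are linearly dependent, then $x$ is $SL_2$-conjugate to $y'\otimes v_+$ with $y'$ nilpotent, and such elements form finitely many orbits. Otherwise $y,z$ span an abelian plane in the Heisenberg algebra, and this plane contains $E_{13}$. Then $x$ is $SL_2$-conjugate to
$$(c_1E_{12}+c_2E_{23})\otimes v_++c_3E_{13}\otimes v_- .$$
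The three weights involved are linearly independent, so these elements form finitely many $T$-orbits.
\end{proof}

\section{Appendix: Weights and Degrees}

\subsection{} We verify the data used in Section~\ref{S:infinite}. In each of the three cases, $V$ has exactly one dominant weight below the highest weight. The dimensions in Table~\ref{Tab:list} then show that every weight has multiplicity one.

\begin{itemize}
\item $\g(2,3)$. Let $\alpha_1,\alpha_2$ be the simple roots of $SL_3$, and let $\pm\delta$ be the weights of $k^2$. The weights of $V$ are $\mu\pm\delta$, where $\mu$ is zero or a root of $SL_3$. Those of degree $1$ are $\alpha_1-\delta$, $\alpha_2-\delta$ and $\delta$. If all roots have squared length $2$, then
$$\lambda=2(\alpha_1-\delta)+2(\alpha_2-\delta)+6\delta .$$

\item $\g(3,6)$. Here $\lambda=(7,5,3,1)$. The weights of $V$ are $\pm\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l$ with $i<j<l$. The weights of the first kind have positive degrees $7,5,3,1$. The four triples $(i,j,l)$ give the positive degrees
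$$15,9,5,1;\qquad13,11,3,1;\qquad11,9,5,3;\qquad9,7,3,1 .$$
The four weights of degree $1$ are linearly independent, and
$$\lambda=15(-1,1,1,0)+22(1,-1,0,-1)+12(0,1,-1,-1)+35(0,0,0,1).$$

\item $\mf{brj}(2;5)$. Here $\lambda=(3,1)$. The weights of $V$ are $(\pm2,\pm1)$, $(\pm1,\pm2)$, $(\pm1,0)$ and $(0,\pm1)$. Those of degree $1$ are $(1,-2)$ and $(0,1)$, and $\lambda=3(1,-2)+7(0,1)$.
\end{itemize}

\subsection{} The dimension of $\g_{\0}(2i)$ for $i>0$ is the number of roots of height $i$. Together with the weights above, this gives Table~\ref{Tab:degrees}.

\begin{table}[ht]
\centering
\caption{Dimensions in the grading by $\lambda$}\label{Tab:degrees}
\begin{tabular}{lll}
$\g$ & $\g_{\0}(2),\ \g_{\0}(4),\ \dots$ & $V(1),\ V(3),\ \dots$\\ \hline
$\g(2,3)$ & $3,1$ & $3,3,1$\\
$\g(3,6)$ & $4,3,3,2,2,1,1$ & $4,4,3,2,3,2,1,1$\\
$\mf{brj}(2;5)$ & $2,1,1$ & $2,1,2,1$\\ \hline
\end{tabular}
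\end{table}

\end{document}
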